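\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cT}{\mathcal T}
\title{Pulsating shock waves in a periodically layered gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
\begin{minipage}{130mm}{\small
\textbf{Abstract}: We show that a shock of finite strength can travel forever through a gas at rest with periodic density, the whole flow repeating itself each time the shock has crossed one period. The flow solves the one-dimensional full Euler equations on the whole line, and the density is any periodic function of small variation. For adiabatic exponents $\gamma\geq5/4$, every supersonic mean speed is allowed, with no non-resonance condition. The main obstacle is the infinite wake, where sound waves break, are reflected by the layers and return to the front. We bound its variation per period by a cubic estimate for the entropy waves created by small shocks and a decay estimate with explicit constants.\\
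\textbf{Keywords}: Full Euler equations, Periodic medium, Pulsating shock wave, Shock--entropy wave interaction, Front tracking\\
\textbf{Mathematics Subject Classification 2020}: 35L67, 35B10, 35Q31, 76L05.}
\end{minipage}
\end{center}

\section{Introduction}

When a shock enters a layered gas, its speed oscillates, and it leaves behind sound waves and a compressed copy of the layers. The sound waves steepen into small shocks and are partly reflected back to the front. In 1989, Shu and Osher~\cite{SO} computed such a flow, with a Mach~3 shock running into air of sinusoidal density, and it has since become a standard numerical test. In this paper, we ask whether the Euler equations have a permanent regime of this kind.

In 1968, McKenzie and Westphal~\cite{MW} gave the linear theory of the interaction. In 2012, Ketcheson and LeVeque~\cite{KL} studied numerically when a shock persists in a periodic medium, and conjectured that its speed obeys averaged Rankine--Hugoniot conditions. This was pursued by homogenization and computation in~\cite{KQ}, and for the full Euler equations in~\cite{KR}. For scalar equations there are rigorous results on viscous shocks with periodic flux~\cite{DK} and on shocks under periodic perturbations~\cite{XYY}. For systems, the theory of large shocks~\cite{Sch,LT,Le} needs a perturbation of small total variation on the whole line, which excludes periodic media.

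In 1970, Glimm and Lax~\cite{GL} obtained global periodic solutions of $2\times2$ systems from the decay caused by genuine nonlinearity. Their theory does not extend to the full Euler system, where entropy waves do not decay and resonate with sound waves~\cite{MR,TY}. In 2015, Qu and Xin~\cite{QX} reached times of order $\epsilon^{-2}$ for periodic data of size $\epsilon$. Periodically moving shocks were constructed in divergent nozzles by Zhang, Qu and Yu~\cite{ZQY} for isothermal gas in 2025, and by Qu, Wang, Yu and Zhang~\cite{QWYZ} for the full system in 2026. Those flows are $C^1$ behind the shock, the nozzle is finite, and the admissible amplitude depends on its length. To our knowledge, no periodic regime with an infinite wake has been constructed.

We consider the Euler equations of a polytropic gas in Lagrangian coordinates,
\begin{equation}\label{euler}
U_t+F(U)_x=0,\qquad U=(v,u,E),\quad F=(-u,p,pu),\quad E=\frac{pv}{\gamma-1}+\frac{u^2}{2}.
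\end{equation}
Here $v,u,p$ are the specific volume, velocity and pressure, and $\gamma>1$. The eigenvalues are $\lambda_1=-c$, $\lambda_2=0$, $\lambda_3=c$, with $c=\sqrt{\gamma p/v}$. An entropy solution is a weak solution for which $s=\ln(pv^\gamma)$ satisfies $s_t\ge0$. The undisturbed gas is the stationary solution $U_0(x)$ given by
\begin{equation}\label{medium}
u=0,\quad p=p_0,\quad v=v_0(x)=v_0(x+1),\qquad \int_0^1v_0\,dx=\bar v_0,\quad \TV(v_0;\mathbb R/\mathbb Z)\le\epsilon ,
\end{equation}
with constants $p_0,\bar v_0>0$. Its mean $\bar U_0$ has pressure $p_0$ and sound speed $c_0=\sqrt{\gamma p_0/\bar v_0}$. For $D>c_0$, let $U_*$ be the state joined to the left state $\bar U_0$ by a $1$-shock of speed $-D$. This shock is the background solution. We mark values at $U_*$ with a star and put $T=1/D$.

\begin{definition}
A \emph{pulsating shock wave} of mean speed $D$ is an entropy solution $U\in C(\mathbb R;L^1_{loc}(\mathbb R))$ of \eqref{euler} with a Lipschitz $1$-shock $x=X(t)$, such that $U(t,x)=U_0(x)$ for $x<X(t)$ and
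\begin{equation}\label{puls}
U(t+T,x-1)=U(t,x),\qquad X(t+T)=X(t)-1 .
\end{equation}
We call $X$ the \emph{leading shock} and $\{x>X(t)\}$ the \emph{wake}.
\end{definition}

Let $m=c_0^2/D^2$, let $M=D/c_*$ be the Mach number behind the background shock, and set
\[
\nu=\frac{1-M}{1+M},\qquad R=\frac{1+m-2M}{1+m+2M},\qquad G=\frac{8(M^2-m)(1-M)}{(\gamma+1)M^2(1+m+2M)} .
\]
Our only assumption on the background is
\begin{equation}\label{gain}
(G+\nu|R|)(3+\nu)<6 .
\end{equation}
We check in Section~\ref{s21} that \eqref{gain} holds \emph{for every $D>c_0$ if $\gamma\ge5/4$}, and for every $\gamma>1$ if $D\le3c_0$. We prove the following two theorems.

\begin{theorem}[Existence of the pulsating shock wave]\label{t1}
Assume \eqref{gain}. There are $\epsilon_1,C_E>0$, depending only on $\gamma,p_0,\bar v_0,D$, such that every medium \eqref{medium} with $0<\epsilon\le\epsilon_1$ carries a pulsating shock wave of mean speed $D$. It satisfies
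\begin{align}
&\|X'+D\|_{L^\infty}+\TV(X';[0,T])\le C_E\epsilon,\label{e1}\\
&|U(t,x)-U_*|+\TV\big(U(t,\cdot);(x,x+1)\big)\le C_E\epsilon\qquad\text{for all }t\in\mathbb R,\ x>X(t).\label{e2}
\end{align}
\end{theorem}

\begin{theorem}[Mean state and entropy of the wake]\label{t2}
There is $C_S>0$, depending on the same quantities, such that this wave has the following properties.\\
1) For almost every $\xi>0$,
\begin{equation}\label{mean}
\Big|\frac1T\int_0^TU(t,X(t)+\xi)\,dt-U_*\Big|\le C_S\epsilon^2 .
\end{equation}
2) As $t\to+\infty$, $s(t,x)$ increases to a $1$-periodic function $s_\infty(x)$ of variation at most $C_S\epsilon$ per period. If $s_1(x)$ is the entropy of the particle $x$ just after the leading shock has passed, then $0\le\int_0^1(s_\infty-s_1)\,dx\le C_S\epsilon^2$.
\end{theorem}

As in~\cite{ZQY,QWYZ}, we split the Rankine--Hugoniot conditions into an equation for the position of the shock and boundary conditions for the flow behind it. We then seek a fixed point of an approximate period map, as is done for time-periodic entropy solutions in~\cite{Ts}. The wake is cut off at a distance $N$, and three estimates must be uniform in $N$.

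First, the small shocks in the wake keep creating entropy waves. Periodicity bounds the total entropy they produce, but we need its \emph{variation}. We obtain it from a cubic norm that measures the concentration of sound waves at all scales. Second, reflections create new sound waves, and we balance them against the spreading of rarefactions, in the manner of~\cite{GL,BC,BY}. Third, reflected waves that reach the leading shock create entropy waves, which reflect more sound. In our estimates the gain of this loop does not tend to zero with $\epsilon$. We therefore compute the constants, and \eqref{gain} makes the gain less than one.

\begin{remark}
Theorem~\ref{t1} covers shocks of every strength in air and in monatomic gases. The density may be discontinuous, and $M$ may be rational, in which case the three wave families in the wake resonate.
\end{remark}

\begin{remark}
By \eqref{mean}, the mean pressure $\bar p$ and mean volume $\bar v$ at any distance behind the shock satisfy $D^2=(\bar p-p_0)/(\bar v_0-\bar v)+O(\epsilon^2)$. For weakly layered gases, this justifies the effective shock speed proposed in~\cite{KL,KQ}.
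\end{remark}

\begin{remark}
We claim neither uniqueness nor stability, and we do not estimate $\epsilon_1$, so the finite amplitude used in~\cite{SO} is not claimed to be covered. Condition \eqref{gain} fails for very strong shocks when $\gamma$ is close to $1$. We do not know whether the theorem holds there.
\end{remark}

Section~\ref{s2} treats the background shock and front tracking. Sections~\ref{s3} and~\ref{s4} prove Theorems~\ref{t1} and~\ref{t2}. The Appendix proves Theorem~A.1 on characteristic tubes.

\section{Preliminaries}\label{s2}

Constants $C$ and $O(\cdot)$ depend only on $\gamma,p_0,\bar v_0,D$. We write $z^\pm=\max\{\pm z,0\}$, and $\mu(I)=\int_I\mu\,dx$ for a density $\mu$. The $r$-neighbourhood of an interval $I$ is $I^{(r)}$. The families $1$ and $3$ are called acoustic, and each is \emph{opposite} to the other.

\subsection{The background shock and the Rankine--Hugoniot conditions}\label{s21}

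With $k=2\bar v_0/(\gamma+1)$, the state behind a $1$-shock of speed $-\tilde D$ running into $\bar U_0$ is
\begin{equation}\label{hug}
p=p_0+k(\tilde D^2-c_0^2),\qquad u=-k\Big(\tilde D-\frac{c_0^2}{\tilde D}\Big),\qquad v=\bar v_0-k\Big(1-\frac{c_0^2}{\tilde D^2}\Big).
\end{equation}
Taking $\tilde D=D$ gives $M^2=\frac{\gamma-1+2m}{2\gamma-(\gamma-1)m}$. Hence $0<m<M^2<1$, $G>0$ and $-\frac13\le R\le\nu^2$. If $\gamma\ge5/4$, then $M^2>1/10$. If $D\le3c_0$, then $M^2>m\ge1/9$. In both cases
\[
\nu<0.52,\qquad |R|\le\frac13,\qquad G<\frac{8(1-M)}{(\gamma+1)(1+m+2M)}\le\frac32 ,
\]
so the left side of \eqref{gain} is less than $5.9$.

In the wake we use the coordinates $W=(w_1,w_2,w_3)$ defined by
\[
w_1=\frac{u-u_*-H}2,\quad w_2=\zeta=-\frac{s-s_*}{2\gamma},\quad w_3=\frac{u-u_*+H}2,\qquad H=\frac1{c_*}\int_{p_*}^p\Big(\frac{p_*}{p'}\Big)^{\frac{\gamma+1}{2\gamma}}dp'.
\]
Then $c=c_*(p/p_*)^{(\gamma+1)/2\gamma}e^\zeta$. At $W=0$, the vectors $r_i=\partial U/\partial w_i$ are eigenvectors of $F'(U_*)$, and
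\[
\frac{\partial\lambda_1}{\partial w_1}=\frac{\partial\lambda_3}{\partial w_3}=\kappa:=\frac{\gamma+1}{2v_*}.
\]
Along \eqref{hug}, the derivative of $W$ with respect to $\tilde D$ at $\tilde D=D$ is
\[
-k\Big(\frac{1+m+2M}2,\ \frac{M^2-m}{v_*D},\ \frac{1+m-2M}2\Big).
\]
Its first component is nonzero, which is Majda's stability condition. So the Rankine--Hugoniot conditions on the leading shock are equivalent to
\begin{equation}\label{RH}
X'=-D+\Xi_0(w_1,v_0),\qquad w_j=\Xi_j(w_1,v_0)\quad(j=2,3).
\end{equation}
The functions $\Xi_j$ are smooth and vanish at $(0,\bar v_0)$, where $\partial_{w_1}\Xi_0\ne0$ and
\[
R_2:=\partial_{w_1}\Xi_2=\frac{2(M^2-m)}{v_*D(1+m+2M)},\qquad R_3:=\partial_{w_1}\Xi_3=R .
\]
During one period, a linear $i$-wave moves by $d_i=1+\lambda_i(U_*)T$ relative to the shock. We have
\begin{equation}\label{dG}
d_1=1-\frac1M<0,\quad d_2=1,\quad d_3=1+\frac1M,\qquad \nu=\frac{|d_1|}{d_3},\qquad G=\frac{2R_2|d_1|c_*}{\kappa}.
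\end{equation}

\subsection{Front tracking and interaction estimates}

The strength of a contact is $\sigma=\zeta_r-\zeta_l$, where $l,r$ denote the left and right states. The strength of an acoustic wave is $\sigma=e^{\zeta_l/2}(u_r-u_l)$, so rarefactions are positive. For a smooth profile $W(x)$ the corresponding wave densities are
\begin{equation}\label{dens}
\mu_2=\zeta',\qquad \binom{\mu_1}{\mu_3}=B(\zeta)\binom{w_1'}{w_3'},\qquad B(\zeta)=\begin{pmatrix}\cosh\frac\zeta2&\sinh\frac\zeta2\\ \sinh\frac\zeta2&\cosh\frac\zeta2\end{pmatrix}.
\end{equation}
Since $du=\pm e^{-\zeta}dH$ in a simple wave, the jumps across an acoustic $i$-wave are
\begin{equation}\label{jump}
\Delta(w_1,w_3)=\sigma B(-\zeta_l)\mathbf e_i+O(|\sigma|^3),\qquad \Delta\zeta=O(|\sigma|^3),
\end{equation}
where $\mathbf e_i$ is the unit vector of the coordinate $w_i$. Across a contact, $w_1$ and $w_3$ are continuous.

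Consider the Cauchy problem with data $U_0$ on $x<0$ and $W$ on $x>0$, where
\[
\|W\|:=\sup|W|+\sup_{x\ge0}\TV(W;(x,x+1))\le A,\qquad \epsilon\le A\ll1 .
\]
We use the following known result. For data of small variation near a constant state~\cite[Chapters 7, 8]{Br}, or near a single Majda stable shock~\cite{LT,Le}, front tracking approximations exist and converge to an entropy solution. This solution depends Lipschitz continuously in $L^1$ on the data and on time, with finite speed of propagation. The total strength of the small waves, and the sum of $|\sigma\sigma'|$ over their interactions, are bounded by a multiple of the initial variation.

We apply this on domains of determinacy of bounded size and obtain a solution for $0\le t\le T$. It has a leading shock $X$ with $X(0)=0$, and it satisfies \eqref{e1}--\eqref{e2} with right side $CA$.

We recall the features of an approximation of accuracy $\delta$. Fronts meet two at a time. Rarefaction fronts have strength at most $\delta$, and a rarefaction is split into a fan only when it is created. Non-physical fronts move to the right and have total strength at most $\delta$. The simplified Riemann solver keeps the incoming strengths, adds those of equal families, and creates no physical front. For smooth $W$, the positive and negative initial $i$-waves in any interval differ from $\mu_i^\pm$ by at most $\delta$.

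We make three choices within the algorithm. The leading shock is always resolved by the accurate solver; the number of fronts stays finite because it emits no $1$-fronts. Contacts are vertical, and the speed of an acoustic front lies strictly between the characteristic speeds on its two sides. Finally, no two fronts cancel exactly, which is arranged by moving an arbitrarily small error into a non-physical front.

\begin{lemma}\label{inter}
Let two physical fronts $\sigma,\sigma'$ interact in the wake by the accurate solver. Up to $O(|\sigma\sigma'|(|\sigma|+|\sigma'|))$, the outgoing strength of each family is the sum of the incoming ones, with one exception: an acoustic front and a contact create a wave of the opposite family of strength $\pm\frac12\sigma\sigma'$. The sign depends only on the incoming family. If the two families differ, the error in the contact is $O(|\sigma\sigma'|\sigma_a^2)$, where $|\sigma_a|$ is the largest incoming acoustic strength.
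\end{lemma}

\begin{proof}
We equate the sums of the jumps \eqref{jump} before and after the interaction, as in~\cite{TY}. For a $3$-front $\sigma$ and a contact $\sigma'$, this gives $\sigma\mathbf e_3=\sigma_1\mathbf e_1+\sigma_3B(-\sigma')\mathbf e_3$ up to cubic terms. Thus $\sigma_3=\sigma$ and $\sigma_1=\sigma\sigma'/2$ up to cubic terms. A $1$-front gives $-\sigma\sigma'/2$ in the same way. For two acoustic fronts, $\zeta$ is constant up to cubic terms, and there is no quadratic term. The errors have Lipschitz second derivatives and vanish when $\sigma\sigma'=0$, which gives their stated form.

Across an acoustic front, $\Delta\zeta$ is a function of $\Delta\ln p$ alone, with derivative $O(|\Delta\ln p|^2)$. When the families differ, $\Delta\ln p$ changes by $O(|\sigma\sigma'|)$ in each acoustic family. Balancing the jumps of $\zeta$ gives the last assertion.
\end{proof}

At each interaction in the wake, consider the outgoing $i$-strength minus the incoming ones. Let $g_i$ and $g_i^+$ be the measures that carry its absolute value and its positive part. The \emph{sources} of family $i$ are these changes, the initial $i$-waves, and the $i$-waves emitted by the leading shock. The source of a fan is divided among its fronts.

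Fronts of one family merge but never cross, so they form \emph{trees}, ordered from left to right. The following \emph{tracing principle} will be used often: the strength of a front is the sum of the signed sources in its past within its tree. In particular, its positive or negative part is at most the sum of the sources of that sign.

In a part of the wake of unit length, the sources have mass at most $CA$. The forward paths of two sources meet at most once, so in such a part
\begin{equation}\label{glimm}
\sum|\sigma\sigma'|\le CA^2,\qquad g_1+g_3\le CA^2,\qquad g_2\le CA^3 .
\end{equation}
Likewise, the $j$-fronts crossing a curve of bounded length, transversal to family $j$, have total strength at most $CA$.

\subsection{Characteristic tubes}

Let $i\in\{1,3\}$ and $T/2\le\tau\le T$. From each point at time $\tau$, and on either side of a front, there starts a \emph{back curve} (see the Appendix). It has speed $\lambda_i+O(\delta)$, it is crossed by no $i$-front, and two back curves do not cross. A \emph{tube} $\cT$ of height $\tau$ is the region between two back curves. Tubes of one family and height are called disjoint if their tops are disjoint. Each tree is the content of a tube whose top is a single point, its \emph{root}.

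Let $\ell(t)$ be the width of $\cT$, and $\Sigma(t)$ the sum of the signed strengths of its $i$-fronts. Let $S$ be the mass of its sources. Let $\beta$ be the part of $S$ that is \emph{born} at interactions with no incoming $i$-front. For smooth $W$, put $K_0=2/(\kappa T)$ and
\[
|\cT|=S+\max\ell,\qquad \ell_-=\min\ell+\delta,\qquad q=\beta+\int_{\cT\cap\{t=0\}}(\mu_i-K_0)^+dx .
\]

\noindent\textbf{Theorem A.1.} \textit{Let $\cT$ be a tube that does not meet the leading shock, let $K\ge1$, and let $A$ be small depending on $K$. Then $|\cT|\le C(\ell_-+S)$, and for $t,t',t''\in[0,\tau]$,}
\begin{align}
&|\ell(t')-\ell(t)-\kappa(t'-t)\Sigma(t'')|\le C(\beta+A|\cT|+\delta),\label{ta}\\
&|\cT|\le C(\ell(0)+\delta+q),\label{tb}\\
&|\cT|\le C_K\Big(\ell_-+q+\big(-\Sigma(\tau)-K\ell(\tau)\big)^+\Big).\label{tc}
\end{align}

\section{Existence of the pulsating shock wave}\label{s3}

Fix a smooth unimodal probability density $\rho$ supported in $[-1,0]$, and let $\rho_h=h^{-1}\rho(\cdot/h)$. Thus $\rho_h*f(x)$ is an average of $f$ over $[x,x+h]$. Let $d_*=\frac12\min\{|d_1|,1\}$, and let $\chi$ be smooth and non-increasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[d_*,\infty)$.

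Given $N_*\ge1$, let $\mathcal B$ be the Banach space, with norm $\|\cdot\|$, of absolutely continuous $W:[0,\infty)\to\mathbb R^3$ that equal $b\,\mathbf e_1$ on $[N_*+1,\infty)$ for some $b=b(W)\in\mathbb R$. For $\|W\|\le A$, we solve the Cauchy problem and let $W^\sharp(x)$, $x>0$, be the state at $(T,X(T)+x)$. For $-d_*\le N\le N_*$ we define
\begin{equation}\label{map}
\Phi_N(W)=\chi(\cdot-N)\,\rho_h*W^\sharp+\big(1-\chi(\cdot-N)\big)\big(b+X(T)+1\big)\mathbf e_1 .
\end{equation}
A fixed point is smooth, has $X(T)=-1$, and equals $\rho_h*W^\sharp$ on $[0,N]$.

\begin{proposition}\label{apriori}
Assume \eqref{gain}. For every sufficiently large $C_*$ there is $\epsilon_1>0$ such that the following holds for $\epsilon\le\epsilon_1$ and $A=C_*\epsilon$. For each $N_*$ and all sufficiently small $h$, no map $\Phi_N$ has a fixed point with $\|W\|=A$.
\end{proposition}

We suppose that $A$ and $N_*$ are fixed and that such fixed points exist for a sequence $h\to0$. For each one we take a front tracking approximation, with $\delta$ chosen after $h$ and $W$ and as small as needed. We write $o(1)$ for quantities that tend to zero along the sequence. They are eventually smaller than any power of $A$, and we omit them when such a power is present.

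Let $\hat\mu_i$ be the signed measure of the $i$-fronts in the wake at time $T$, translated by one unit to the right. By \eqref{dens} and \eqref{jump}, on $[0,N]$ we have
\begin{equation}\label{restart}
|\mu_i-\rho_h*\hat\mu_i|\le C\rho_h*\omega+o(1)\quad(i=1,3),\qquad |\mu_2-\rho_h*\hat\mu_2|\le C\rho_h*\omega_2+o(1).
\end{equation}
Here $\omega$ and $\omega_2$ have an atom at each translated acoustic front $(x_\alpha,\sigma_\alpha)$, of masses
\[
|\sigma_\alpha|\big(|\hat\mu_2|([x_\alpha-h,x_\alpha+h])+A^2\big)\qquad\text{and}\qquad|\sigma_\alpha|^3
\]
respectively. Indeed, this front contributes $\rho_h(x-x_\alpha)\big(\sigma_\alpha B(\zeta(x)-\zeta_l)\mathbf e_i+O(|\sigma_\alpha|^3)\big)$ to $(\mu_1,\mu_3)(x)$. In particular $\omega\le CA(|\hat\mu_1|+|\hat\mu_3|)$.

The data are constant beyond $N+d_*$, and $d_*\le|d_1|/2$. So the atoms of $\hat\mu_1$ in $x\ge N^+$ have no initial source. By \eqref{glimm} and \eqref{map},
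\begin{equation}\label{far}
\TV(w_1^\sharp;(N^+,\infty))+\sup_{x>N^+}|w_1^\sharp-b|+|\mu_1|([N^+,\infty))\le CA^2 .
\end{equation}

\subsection{Entropy waves created in the wake}

\begin{lemma}\label{L1}
The total masses of $g_2$ and $\omega_2$ are at most $CA^2$, with $C$ independent of $N$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the sum of $S^3$ over all acoustic trees on $[0,T]$. In one tree, the tracing principle bounds $\sum|\sigma\sigma'|$ by $S^2$ over mergers and by $CAS$ over crossings. By Lemma~\ref{inter}, the masses of $g_2$, of $\omega_2$, and of all waves born at mergers are therefore at most $C\Pi$. We prove $\Pi\le CA^2$.

\emph{Step 1: dissipation.} The functions
\begin{equation}\label{pair}
\mathcal H=\zeta-\nabla\zeta(U_*)\cdot(U-U_*),\qquad \mathcal F=-\nabla\zeta(U_*)\cdot(F(U)-F(U_*))
\end{equation}
are $O(|W|^2)$, and $\mathcal H_t+\mathcal F_x=\zeta_t$ for weak solutions. Integrate over $\{1\le x+Dt\le N,\ 0\le t\le T\}$. The top and bottom cancel up to $o(1)$, since $W=\rho_h*W^\sharp$, and the sides give $O(A^2)$. A shock lowers $\zeta$ by an amount comparable to $|\sigma|^3$, and the remaining fronts of the wake lie in two bounded regions. Hence there is $\tau\in[T/2,T]$ such that the acoustic fronts at time $\tau$ satisfy
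\begin{equation}\label{diss}
\sum|\sigma|^3\le CA^2 .
\end{equation}

\emph{Step 2: a cubic norm.} For quantities $y,z$ attached to tubes, or to intervals, we write $y\le z+O_3(Y)$ if
\[
\Big(\sum_n\big((y_n-z_n)^+\big)^3\Big)^{1/3}\le CY
\]
for every finite disjoint collection. If $y,z\ge0$ and $\sum y_n$ is bounded independently of $h$, a term $C\delta$ added to $z$ may be dropped, because $\sum\min\{y_n,C\delta\}^3=o(1)$.

We use only tubes to the right of the back curve from $(T,c_*T+1)$, which do not meet the leading shock. The sources to the left of this curve have mass at most $CA$. They add at most $O_3(A)$ to each count of fronts below.

For a large constant $K_1$, fixed in Step~7, let
\[
Z=A+\sup\Big(\sum_n\big((|\cT_n|-K_1\ell_-(\cT_n))^+\big)^3\Big)^{1/3},
\]
where the supremum is over disjoint tubes of height $T$, of either family. It is finite since $|\cT|\le C(\ell_-+S)$. Taking single trees gives $\Pi\le CZ^3$. We assume that $K_1^2A$ is small, and the constants below do not depend on $K_1$. Put $Z_1=K_1AZ+A^{2/3}$.

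\emph{Step 3: born waves.} We claim that, for tubes of height $\tau$ or $T$,
\begin{equation}\label{born}
\beta(\cT)\le CK_1A|\cT|+O_3(AZ).
\end{equation}
If $\max\ell\ge1$, this follows from \eqref{glimm}. So consider disjoint $i$-tubes $\cT_n$ with $\max\ell\le1$, and let $j$ be the opposite family.

Let $J$ be a vertical segment, and $y(J)$ the total strength of the $j$-fronts crossing it. These fronts belong to a first tree, a last tree, and the tube of height $T$ between these two trees. Both sides of that tube cross $J$, so it has $\min\ell\le C|J|$. For non-overlapping segments on one line, the middle tubes are disjoint. A tree may be first or last for several segments, but its contributions add up to at most its source mass. This remains true if a front through a common endpoint is shared among the segments. Hence
\begin{equation}\label{seg}
y(J)\le CK_1|J|+O_3(Z).
\end{equation}
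The same holds for segments on several lines, one from each unit interval of $x$, because tubes coming from distant lines are disjoint.

Let the contacts lie on the lines $x=x_k$, with maximal strengths $\theta_k$. Their sum over a unit interval is at most $CA$. The segment $J_{nk}=\cT_n\cap\{x=x_k\}$ has length at most $C|\cT_n|$. If a newly born fan is divided among several tubes, we share the incoming front in the same proportions. Let $z_{nk}=(y(J_{nk})-CK_1|J_{nk}|)^+$. The waves born in $\cT_n$ at contacts have mass at most $CK_1A|\cT_n|+C\sum_k\theta_kz_{nk}$. By H\"older's inequality and \eqref{seg},
\[
\sum_n\Big(\sum_k\theta_kz_{nk}\Big)^3\le CA^2\sum_k\theta_k\sum_nz_{nk}^3\le CA^3\sum_{l\in\mathbb Z}\ \max_{l\le x_k<l+1}\sum_nz_{nk}^3\le CA^3Z^3 .
\]
The waves born at mergers have mass at most $CA^3$ in each tube and $C\Pi$ in total, so they contribute $O_3(A^2Z)$. This proves \eqref{born}.

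\emph{Step 4: positive waves.} Let $\Lambda$ be the measure with an atom $\beta+AS$ at the translated root of each acoustic tree of height $T$. Add to it the part of $|\hat\mu_1|+|\hat\mu_3|$ excluded in Step~2. By \eqref{born} and the definition of $Z$,
\begin{equation}\label{Lam}
\Lambda(I)\le CK_1^2A|I|+O_3(Z_1).
\end{equation}
Applying \eqref{ta} to the tube with translated top $I$, and using $\ell(0)\ge0$, we get
\begin{equation}\label{ole}
\hat\mu_i(I)\le K_0|I|+C\Lambda(I)+C\delta .
\end{equation}
By \eqref{restart}, $|\mu_i-\rho_h*\hat\mu_i|\le C\Lambda_h$, where $\Lambda_h$ is $\rho_h*\Lambda$ plus a measure of mass at most $CA$ that accounts for $x>N$ and the $o(1)$ terms. By Minkowski's inequality, $\Lambda_h$ also satisfies \eqref{Lam}. Since $\rho_h$ is a mixture of indicator functions of intervals, \eqref{ole} gives $(\mu_i-K_0)^+\le C\Lambda_h$. Together with \eqref{born}, this yields
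\begin{equation}\label{qq}
q(\cT)\le CK_1^2A|\cT|+O_3(Z_1)
\end{equation}
for both heights. The first term on the right can be absorbed in \eqref{tb} and \eqref{tc}.

\emph{Step 5: waves at time $0$.} There is a constant $K$, independent of $K_1$, such that
\begin{equation}\label{init}
|\mu_i|(I)\le K|I|+O_3(Z_1).
\end{equation}
To see this, follow the initial $i$-fronts in $I$ up to time $\tau$. They belong to a first tree, a last tree, and a middle tube with $\ell(0)\le|I|$. By \eqref{tb} and \eqref{qq}, the middle tube has $S\le C|I|+O_3(Z_1)$. By \eqref{tc}, \eqref{qq} and \eqref{diss}, single trees of height $\tau$ have $S\le O_3(Z_1)$. Summing as in Step~3 gives \eqref{init}.

\emph{Step 6: negative waves at time $T$.} We claim that
\begin{equation}\label{fin}
-\hat\mu_i(I)\le(K+1)|I|+O_3(Z_1).
\end{equation}
For disjoint $I_n$, let $y_n=(-\hat\mu_i(I_n)-(K+1)|I_n|)^+$. The sum of the $y_n$ is bounded independently of $h$. So there is $r>0$, independent of $h$, such that the terms $y_n<r$ contribute at most $A^3$ to $\sum y_n^3$. We discard them. The number of remaining intervals is then bounded independently of $h$.

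Let $J$ be a component of $\bigcup I_n^{(h)}$. For $0\le z\le h$, the interval $J+z$ consists of the $I_n\subset J$ and a bounded number of gaps of total length $o(1)$. We use \eqref{ole} in the gaps and average in $z$. With \eqref{init} and \eqref{Lam}, this gives
\[
-\sum_{I_n\subset J}\hat\mu_i(I_n)\le|\mu_i|(J)+C\Lambda_h(J)+o(1)\le(K+1)\sum_{I_n\subset J}|I_n|+O_3(Z_1).
\]
Since $\sum_{I_n\subset J}y_n^3\le(\sum_{I_n\subset J}y_n)^3$, \eqref{fin} follows.

\emph{Step 7: conclusion.} Insert \eqref{qq} and \eqref{fin} into \eqref{tc}, with $K+1$ in place of $K$. Tubes of height $T$ then satisfy $|\cT|\le C'\ell_-+O_3(Z_1)$, with $C'$ independent of $K_1$. We fix $K_1\ge C'$ and obtain $Z\le C(K_1AZ+A^{2/3})$. For small $A$ this gives $Z\le CA^{2/3}$, and so $\Pi\le CA^2$.
\end{proof}

\subsection{Transport and emission of waves}

From now on, $\mu_i$ is replaced by zero outside $[0,N]$. For $i=1,3$ we define the local mean densities
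\[
P_i(x)=\max_\pm\frac1{|d_i|}\int\Big(1-\frac{|x'-x|}{|d_i|}\Big)^+\mu_i^\pm(x')\,dx',\qquad P=\max_{i=1,3}\sup_xP_i(x),\qquad Q=P_1(|d_1|).
\]
Thus $Q$ measures the waves about to reach the leading shock. We have $P\le CA$ and
\begin{equation}\label{PI}
\mu_i^\pm(I)\le\int_IP_i\,dx+CA .
\end{equation}
Let $L$ be a large number, to be fixed before $A$, and let $C_L$ denote constants that also depend on $L$. Put
\[
\eta=\frac AL+\epsilon+C_LA^{3/2},\qquad \varpi(x)=(1+x)^{-1/2}+A .
\]

\begin{lemma}\label{L2}
We have $A\le C(P+\epsilon)$. If $N>0$, then with $V=2R_2|d_1|Q+C(\epsilon+A^2)$,
\begin{align}
&|\mu_2|(I)\le V(|I|+2),\qquad |\hat\mu_2|([x-h,x+h])\le CA\varpi(x)\quad(0\le x\le N+\tfrac12),\label{cont}\\
&P_3(x)\le\nu|R|Q+C\eta\quad(x\le7L),\qquad P_1(x)\le C\eta\quad(x\ge N-7L),\label{ends}\\
&P_i(x)\le L^{-1}\max_\pm\mu_i^\pm(I_x)+C\eta .\label{avg}
\end{align}
In \eqref{avg}, $I_x=[x,x+L]$ for $i=1$, while $I_x=[x-L,x]$ and $x\ge7L$ for $i=3$.
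\end{lemma}

\begin{proof}
Let $N>0$ until the last paragraph.

\emph{Step 1: emission.} Mollification moves a mass $\Delta_i^\pm=(\rho_h*\hat\mu_i^\pm)((-\infty,0))$ out of the wake. Put $\Delta_i=\Delta_i^+-\Delta_i^-$. Let $\mathcal A^\pm$ be $\Delta_1^\pm$ plus the total strength of the $1$-fronts of sign $\pm$ absorbed by the leading shock.

By \eqref{RH}, an absorbed front $\sigma$ causes the emission of $j$-waves of strength $-R_j\sigma+O(A|\sigma|)$, $j=2,3$. The contacts of the medium cause emissions of total strength $O(\epsilon)$.

There is also an emission at $t=0$. We have $w_i(0)=w_i^\sharp(0+)+\Delta_i+O(A^2)$. Both $W^\sharp(0+)$ and the state behind the shock at $t=0+$ satisfy $w_j=R_jw_1+O(\epsilon+A^2)$. So the $j$-wave emitted at $t=0$ has strength
\[
\Delta_j-R_j\Delta_1+O(\epsilon+A^2).
\]
Up to $O(A^2)$, the mass $\Delta_j^\pm$ is removed from waves emitted at positive times, since the others end near $d_j$ or beyond. It therefore cancels in the total. After translation and mollification, the emitted $j$-waves of sign $\pm$ that remain in $x>0$ form a measure $\mathcal E_j^\pm$ on $[0,d_j+1]$ of mass
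\begin{equation}\label{emit}
\mathcal E_j^\pm(\mathbb R)\le|R_j|\max_\pm\mathcal A^\pm+C(\epsilon+A^2).
\end{equation}

\emph{Step 2: acoustic waves.} Let $\varphi\ge0$ be bounded and Lipschitz, with support of bounded length in $[0,\infty)$. Front speeds are $\lambda_i(U_*)+O(A)$. So the tracing principle, \eqref{glimm}, \eqref{restart} and \eqref{far} give
\begin{equation}\label{trans}
\int\varphi\,\mu_i^\pm\,dx\le\int\varphi(x+d_i)\,\mu_i^\pm\,dx+\int\varphi\,d\mathcal E_i^\pm+CA^2\qquad(i=1,3),
\end{equation}
where $\mathcal E_1^\pm=0$. If $i=1$ and $\varphi=1$ on $x\le0$, we may add $\mathcal A^\pm$ to the left side. The choice $\varphi=(1-x^+/|d_1|)^+$ gives
\begin{equation}\label{abs}
\mathcal A^\pm\le|d_1|Q+CA^2 .
\end{equation}

Now iterate \eqref{trans}, starting from the hat function in the definition of $P_i(x)$. Its translates by multiples of $d_i$ add up to $1$. In the cases of \eqref{ends}, the hat leaves $[0,N]$ after at most $CL$ steps, and \eqref{emit}, \eqref{abs} and \eqref{dG} give \eqref{ends}. Averaging over the first $\lfloor L/|d_i|\rfloor$ steps gives \eqref{avg}.

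\emph{Step 3: contacts.} Contacts do not move. By \eqref{restart} and Lemma~\ref{L1},
\[
|\mu_2|\le\rho_h*|\mu_2|(\cdot-1)+\vartheta,
\]
where $\vartheta$ is $\mathcal E_2^++\mathcal E_2^-$ plus a measure on $[0,N]$ of mass at most $CA^2$. The mass of $\vartheta$ is at most $V$. Iteration gives
\[
|\mu_2|\le\sum_{0\le n\le2N+1}\rho_h^{*n}*\vartheta(\cdot-n).
\]
The $n$ convolutions move mass by at most $nh=o(1)$, which proves the first part of \eqref{cont}.

An interval of length $2h$ at $x$ receives mass from $\mathcal E_2^\pm$ only when $|n-x|\le4$. By the Berry--Esseen theorem, $\rho_h^{*n}$ gives mass at most $C(1+n)^{-1/2}$ to any interval of this length. The rest of $\vartheta$ contributes $O(A^2)$. This proves the second part of \eqref{cont} for $\mu_2$, and then for $\hat\mu_2$ by \eqref{glimm}.

\emph{Step 4: the size of $W$.} Put $A'=P+\epsilon+A^2$. By the preceding steps and \eqref{far}, all sources have mass at most $CA'$ per unit length, except for the initial $2$- and $3$-waves in $x>N$. These never reach a curve $x=X(t)+\xi$ with $0\le\xi\le N$, and their translated positions at time $T$ lie beyond $N+d_*+h$. Hence the variation of the solution along each such curve is at most $CA'$. So is the variation of $W^\sharp$ on unit intervals of $[0,N+d_*+h]$.

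Integrate \eqref{euler} between $X(t)-0$ and $X(t)+\xi$. Since $X(T)=-1$ and $F(U_0)=F(\bar U_0)$,
\begin{equation}\label{flux}
\int_0^T\big(F(U)-X'U\big)(t,X(t)+\xi)\,dt=TF(\bar U_0)+\bar U_0+o(1)=TF(U_*)+U_*+o(1).
\end{equation}
We have $X'+D=O(A)$, and $F'(U_*)+D\,\mathrm{Id}$ is invertible. So the mean of $U-U_*$ along the curve is $O(A^2)$. It follows that $|W^\sharp|\le CA'$ on $[0,N+d_*+h]$, and that $|b|\le CA'$ by \eqref{far}. Now \eqref{map} gives $A=\|W\|\le CA'$, that is, $A\le C(P+\epsilon)$.

If $N\le0$, all $1$-waves have total strength $O(A^2)$ by \eqref{far}. The waves emitted at positive times then have strength $O(\epsilon+A^2)$, and those emitted at $t=0$ end beyond $d_*+h$. The argument of Step~4 with $\xi=0$ gives $A\le C\epsilon$.
\end{proof}

\subsection{Decay of acoustic waves and convergence}

Let $N>0$. We write $g_i^+(I)$ for $g_i^+([0,T]\times I)$, and $j$ for the family opposite to $i$. By \eqref{cont}, the error in \eqref{restart} is small far from the shock:
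\begin{equation}\label{om}
\omega(I)\le C_LA^2\varpi(\inf I)\qquad\text{for }I\subset[0,N+\tfrac12],\ |I|\le CL .
\end{equation}

\begin{lemma}\label{L3}
If $I\subset[3L,N-3L]$ and $|I|\le2L$, then
\[
g_i^+(I)\le\tfrac12c_*TV|I|\sup_{I^{(2L)}}P_j+CA^2+C_LA^2\varpi(\inf I).
\]
\end{lemma}

\begin{proof}
For a contact at $x$ and a $j$-wave at $x'$, put $r=x'-x$ if $j=1$ and $r=x-x'$ if $j=3$. The pair is approaching when $r>0$. Two of the four combinations of signs create positive $i$-waves, one for each sign of the contact. Let $\pi$ be the sum of the two corresponding product measures $\mu_2^\pm\otimes\mu_j^{\pm'}$, and define $\hat\pi$ in the same way from $\hat\mu_2,\hat\mu_j$. Let $Y$ be the sum of $|\sigma\sigma'|$ over the crossings in $[0,T]\times I$ with these signs. By Lemma~\ref{inter}, $g_i^+(I)\le Y/2+C_LA^3$.

Let $\varphi=(1-\operatorname{dist}(\cdot,I^{(2)}))^+$ and $\Psi=\varphi(x+Mr)(1-r/L)^+$. Evolution and translation send $(x,r)$ to $(x+1,\,r-c_*T+O(A))$. Since $Mc_*T=1$, this preserves $x+Mr$ up to $O(A)$. A pair that crosses in $I$ has $r\le c_*T+O(A)$ and $\varphi(x+Mr)=1$ initially.

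Expand the products of strengths into pairs of sources. Pairs with a non-initial source contribute at most $C_LA^3$. An approaching initial pair either crosses once or is still approaching at time $T$. Therefore
\[
Y+\int_{r>0}\Psi\,d\hat\pi\le\int_{r>0}\varphi(x+Mr)\Big(1-\frac{(r-c_*T)^+}L\Big)^+d\pi+C_LA^3 .
\]
Mollification can change the sign of $r$ only for pairs with $|r|\le h$, whose mass is counted in $\omega$. By \eqref{restart} and \eqref{om}, we may thus replace $\hat\pi$ by $\pi$ at the cost $C_LA^2\varpi(\inf I)$. This gives
\[
Y\le\frac{c_*T}L\,\pi\big(\{x+Mr\in I^{(3)},\ 0<r<L+c_*T\}\big)+C_LA^2\varpi(\inf I).
\]
The set on the right is a parallelogram of area $(|I|+6)(L+c_*T)$, and $x'\in I^{(2L)}$ on it. Integrate first in $x'$, using \eqref{PI}. The length of the section is concave in $x$ on its support, so we can then apply \eqref{cont} to its level sets. The measure of the parallelogram is at most $V|I|L\sup_{I^{(2L)}}P_j+CA^2L$, and the lemma follows.
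\end{proof}

The width of a tube is distorted by the waves of other families. To remove this effect, we measure it with a conserved density. Let
\[
a_i(U)=1+l_i\cdot(U-U_*),\qquad \Theta_i(U)=a_i\lambda_i-l_i\cdot(F(U)-F(U_*)),
\]
with a constant vector $l_i$. At $W=0$ we have $\partial_{w_k}\Theta_i=\partial_{w_k}\lambda_i+(\lambda_i-\lambda_k)\,l_i\cdot r_k$. We choose $l_i$ so that this vanishes for $k\ne i$; for $k=i$ it equals $\kappa$. For $y\ge0$ define, on the initial data,
\[
\Omega_i(y,I)=\int_I(y\mu_i-a_i)^+dx .
\]

\begin{lemma}\label{L4}
Let $|I|\le2L$ and $I'=(I-d_i)^{(CA)}$, with $C$ large enough. If $I,I'\subset[0,N]$ and $0\le y\le C/A$, then
\begin{align}
\mu_i^+(I)&\le\mu_i^+(I')+g_i^+(I^{(C)})+C_LA^2\varpi(\inf I),\label{st1}\\
\Omega_i(y+\kappa T,I)&\le\Omega_i(y,I')+y\,g_i^+(I^{(C)})+C_LA\varpi(\inf I).\label{st2}
\end{align}
\end{lemma}

\begin{proof}
Tubes with translated tops in $I^{(h)}$ have bases in $I'$ and stay in $I^{(C)}$. So \eqref{st1} follows from the tracing principle, \eqref{restart} and \eqref{om}.

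For such a tube, let $\tilde\ell(t)$ be the integral of $a_i$ across it, and $z(t)$ the total strength of all fronts in it. By \eqref{euler}, $\tilde\ell'$ is the increment of $\Theta_i$ across the tube, up to $O(\delta)$. Hence $\tilde\ell'=\kappa\Sigma(t)+O(Az(t)+\delta)$. Also $\Sigma(t)\ge\Sigma(T)-g_i^+(\cT)$. Therefore
\begin{equation}\label{one}
(y+\kappa T)\Sigma(T)-\tilde\ell(T)\le y\Sigma(0)-\tilde\ell(0)+(y+\kappa T)g_i^+(\cT)+CA\int_0^Tz\,dt+C\delta .
\end{equation}
Up to $o(1)$, the left side of \eqref{st2} equals $\int_J((y+\kappa T)\mu_i-a_i)\,dx$, where $J\subset I$ is a union of intervals whose number is bounded in terms of $W$ and $h$. For $0\le z'\le h$, sum \eqref{one} over the tubes whose translated tops form $J+z'$, and then average in $z'$. These tubes are disjoint, so the first two terms on the right give at most $\Omega_i(y,I')+o(1)$. Finally use \eqref{restart}, \eqref{om} and $\|W-W^\sharp(\cdot+z')\|_{L^1(I)}=o(1)$ on the left side.
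\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
For large $C_*$, Lemma~\ref{L2} gives $N>0$ and $A\le CP$. By \eqref{gain}, we can fix $\varrho>\nu|R|$ such that $\Gamma=G+\varrho$ satisfies $\Gamma(3+\nu)<6$. Put
\[
\hat Q=\max\{Q,P/\Gamma\},\qquad \alpha=G\hat Q/2,\qquad f=\alpha\Gamma\hat Q .
\]
Then $\hat Q$ is comparable to $A$, uniformly in $C_*$ and $L$. By \eqref{dG}, $\frac12c_*V\le\kappa\alpha+C\eta$.

Let $I_0\subset[0,N]$ have length at most $L$, and let $y$ be comparable to $1/A$. We iterate \eqref{st2} with $I_{n+1}=I_n'$ and $y_n=y-n\kappa T$. We stop at the first index $n_*$ for which $y_n<\kappa T$, or $I_n$ meets $[0,4L]$ (if $i=3$), or $I_n$ meets $[N-4L,\infty)$ (if $i=1$). Then
\[
n_*\le C/A,\qquad |I_n|\le L+C,\qquad \sum_{n<n_*}\varpi(\inf I_n)\le CA^{-1/2}.
\]
Lemma~\ref{L3} applies at all but $C_L$ steps, and at those we use \eqref{glimm}. At the last step we use $\Omega_i(y_{n_*},I_{n_*})\le y_{n_*}\mu_i^+(I_{n_*})$, together with \eqref{ends} if $y_{n_*}\ge\kappa T$. Moreover,
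\[
y\mu_i^+(I_0)\le\Omega_i(y,I_0)+(1+CA)L,\qquad \mu_i^-(I_0)\le\mu_i^+(I_0)+2A+C_LA^2,
\]
the second inequality by \eqref{dens}. Collecting these estimates, we obtain
\begin{equation}\label{main}
\frac{\mu_i^\pm(I_0)}L\le\frac1y\Big(1+\alpha\kappa T\sum_{n<n_*}y_{n+1}\sup_{I_n^{(3L)}}P_j+\mathbf 1_{\{i=3\}}\,y_{n_*}\varrho\hat Q\Big)+C\eta .
\end{equation}

We first insert the bound $P_j\le\Gamma\hat Q$. The bracket in \eqref{main} is then at most
\[
1+\frac f2(y^2-y_{n_*}^2)+y_{n_*}\varrho\hat Q\le1+\frac{\varrho^2\hat Q^2}{2f}+\frac{fy^2}2 .
\]
Choose $y=(2f+\varrho^2\hat Q^2)^{1/2}/f$. With \eqref{ends} and \eqref{avg} we get
\begin{equation}\label{PP}
P\le(2f+\varrho^2\hat Q^2)^{1/2}+C\eta=(\Gamma^2-G\varrho)^{1/2}\,\hat Q+C\eta .
\end{equation}

Near the shock the $3$-waves obey a better bound. Iterate \eqref{st1} until the interval meets $[0,4L]$, and estimate the errors as above. Lemma~\ref{L3}, \eqref{ends} and \eqref{avg} give
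\[
P_3(x)\le\varrho\hat Q+f\kappa T\,\frac{x}{d_3}+C\eta\qquad(0\le x\le C/A).
\]
Now apply \eqref{main} with $i=1$, $I_0=[\,|d_1|,|d_1|+L\,]\cap[0,N]$ and $y=1/\alpha$. The interval $I_n$ lies within $CL$ of $n|d_1|$, so $P_3\le\varrho\hat Q+\nu fn\kappa T+C\eta$ on $I_n^{(3L)}$. By \eqref{avg},
\begin{equation}\label{QQ}
Q\le\frac1y+\frac\alpha y\int_0^y(y-z)(\varrho\hat Q+\nu fz)\,dz+C\eta=\Big(\frac G2+\frac\varrho2+\frac{\nu\Gamma}6\Big)\hat Q+C\eta=\frac{\Gamma(3+\nu)}6\,\hat Q+C\eta .
\end{equation}

By \eqref{PP} and \eqref{QQ}, both $P/\Gamma$ and $Q$ are at most $\theta\hat Q+C\eta$ with a fixed $\theta<1$. Hence
\[
A\le C\hat Q\le C\Big(\frac AL+\epsilon+C_LA^{3/2}\Big).
\]
We fix $L$ large and then take $A$ small. This gives $A\le C\epsilon$ with $C$ independent of $C_*$, a contradiction when $C_*>C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $A=C_*\epsilon$. By the $L^1$ continuity of the solution, $X(T)$ and $W^\sharp\in L^1_{loc}$ depend continuously on $W$. So $(N,W)\mapsto\Phi_N(W)$ is continuous on $[-d_*,N_*]\times\{\|W\|\le A\}$. It is compact because its values are bounded in $C^2$. By Proposition~\ref{apriori}, for small $h$ the Leray--Schauder degree of $\mathrm{Id}-\Phi_N$ on this ball does not depend on $N$.

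For $N=-d_*$, the values of $\Phi_N$ are constant multiples of $\mathbf e_1$. The degree therefore equals that of $b\mapsto-(X(T)+1)$ on $(-A,A)$, computed for the data $W\equiv b\,\mathbf e_1$. These data contain no $1$-waves, so $w_1=b+O(A^2)$ behind the shock. By \eqref{RH},
\[
X(T)+1=T\,\partial_{w_1}\Xi_0(0,\bar v_0)\,b+O(\epsilon+A^2).
\]
For large $C_*$ and small $\epsilon$ this has opposite signs at $b=\pm A$. So the degree is $\pm1$, and $\Phi_{N_*}$ has a fixed point.

For each integer $N_*$ we choose such a fixed point with $h\le1/N_*$. By Helly's theorem, a subsequence converges in $L^1_{loc}$ to some $W$ with $\|W\|\le A$. By the $L^1$ continuity, the solution with data $U_0$ and $W$ satisfies $X(T)=-1$ and $U(T,x-1)=U(0,x)$. We extend it to all $t\in\mathbb R$ by \eqref{puls}. The extension is continuous in time with values in $L^1_{loc}$, so it is an entropy solution. The estimates \eqref{e1}--\eqref{e2} follow from $\|W\|\le C_*\epsilon$.
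\end{proof}

\section{Mean state and entropy of the wake}\label{s4}

We now prove Theorem~\ref{t2}. By \eqref{puls}, the identity \eqref{flux} holds without the term $o(1)$ for almost every $\xi>0$. Expanding it at $U_*$ and using \eqref{e1}--\eqref{e2}, we obtain
\[
\big(F'(U_*)+D\,\mathrm{Id}\big)\int_0^T\big(U(t,X(t)+\xi)-U_*\big)\,dt=O(\epsilon^2),
\]
which gives \eqref{mean}.

The entropy is bounded and non-decreasing in $t$, so it has a limit $s_\infty$. This limit is $1$-periodic by \eqref{puls}, and its variation is bounded by \eqref{e2} and lower semicontinuity.

Next, integrate $\mathcal H_t+\mathcal F_x=-s_t/(2\gamma)$, with the pair \eqref{pair}, between $X(t)+0$ and $X(t)+\xi$ over one period. The top and bottom cancel, and the sides give $O(\epsilon^2)$ uniformly in $\xi$. So the measure $s_t$ has mass $O(\epsilon^2)$ in the part $0\le t<T$ of the wake. This part and the part $0\le x<1$ are both fundamental domains for the translation in \eqref{puls}. They therefore carry the same mass, which is $\int_0^1(s_\infty-s_1)\,dx$. This completes the proof.

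\appendix
\section*{Appendix}

We first construct the back curves. Follow $\dot x=\lambda_i$ backward in time, crossing the fronts of other families, which are transversal. The speed of an $i$-front lies strictly between the adjacent characteristic speeds. So the curve moves away from $i$-shocks, but it may reach an $i$-rarefaction front.

In that case it follows the front, and is regarded as lying on the side from which it came. At an interaction point it stays on that side of all incoming $i$-fronts. If there is no incoming $i$-front, it continues with speed $\lambda_i$. The resulting curve has speed $\lambda_i+O(\delta)$ and leaves each tree on one side. Two back curves that meet with no $i$-front between them coincide at earlier times, so back curves do not cross.

\begin{proof}[Proof of Theorem A.1]
The forward path of a source meets fronts of total strength at most $CA$. By the tracing principle, the sum of $|\sigma\sigma'|$ over the interactions that involve an $i$-front of $\cT$ is thus at most $CAS$. Lemma~\ref{inter} gives
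\[
|\Sigma(t)-\Sigma(t')|\le g_i(\cT)\le\beta+CAS.\tag{A.1}
\]
Summing the jumps of $\lambda_i$ across the tube, we find
\[
\ell'(t)=\kappa\Sigma(t)+O\big(AS+z(t)+\delta\big),
\]
where $z(t)$ is the total strength of the physical fronts of other families in the tube.

Translate the left side of the tube by $r\in[0,\max\ell]$. Those fronts cross each translate with relative speed bounded below and with total strength at most $CA$. Integration in $r$ gives $\int z\,dt\le CA\max\ell$. With (A.1), this proves \eqref{ta}. Since $|\Sigma|\le S$ and $\beta\le S$, it also gives $|\cT|\le C(\ell_-+S)$.

Put $\mathcal R=q+\delta+A|\cT|$. The positive initial waves in $\cT$ have total strength at most $K_0\ell(0)+\mathcal R$. Hence $S\le2K_0\ell(0)+|\Sigma(0)|+C\mathcal R$. With \eqref{ta}, this yields
\[
|\cT|\le C\big(\min\ell+|\Sigma(0)|+\mathcal R\big).\tag{A.2}
\]
If $\Sigma(0)\ge0$, then \eqref{ta} gives $\ell(0)\le\min\ell+C\mathcal R$, and so $\Sigma(0)\le C(\min\ell+\mathcal R)$.

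If $\Sigma(0)<0$, then \eqref{ta} and $\ell(\tau)\ge0$ give $|\Sigma(0)|\le C(\ell(0)+\mathcal R)$. In this case \eqref{ta} also gives $\ell(\tau)\le\min\ell+C\mathcal R$. So by (A.1),
\[
|\Sigma(0)|\le C_K(\min\ell+\mathcal R)+\big(-\Sigma(\tau)-K\ell(\tau)\big)^+ .
\]
Inserting these bounds into (A.2) and absorbing $A|\cT|$, we obtain \eqref{tb} and \eqref{tc}.
\end{proof}

\end{document}
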